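# Proximal Regret Is Maximal: The Limits of Tractable Φ-Regret in Online Learning and Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Determining which notions of $\Phi$-regret can be minimized efficiently is a basic question in online learning and games. We answer it for smooth extensions of *proximal regret*, which is minimized by Online Gradient Descent (GD). Take any smooth deviation in dimension $d$ whose Jacobian is asymmetric at some point, by an inverse polynomial margin. Our main result is that adding a damped copy of this one deviation to the proximal operators forces regret $T/\mathrm{poly}(d)$ for all horizons $T\le 2^{d^{\Omega(1)}}$. The bound holds for randomized, computationally unbounded learners facing a fixed sequence of convex losses. Deviations with symmetric Jacobians are already controlled by GD, so no efficient learner can strictly improve on its guarantee in this sense. In particular, proximal regret and linear swap regret cannot be minimized together, and there is no largest tractable class of deviations. We also prove an offline counterpart: in two-player smooth convex games, finding a distribution that is both a proximal and a linear correlated equilibrium takes exponentially many queries.

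## 1 Introduction

In the $\Phi$-regret framework [GJ03], a learner choosing points $x^t$ in a convex set $\mathcal X\subseteq\mathbb R^d$ is compared with the modified plays $\phi(x^t)$, for maps $\phi$ in a class $\Phi$. A larger class gives a stronger guarantee, and self-play then converges to a more stable equilibrium. Constant maps give external regret and coarse correlated equilibria. Arbitrary maps give swap regret and correlated equilibria (CE), but reaching average swap regret $1/\mathrm{poly}(d)$ takes exponentially many rounds [DFG+24, ADF+26a].

Two large classes between these extremes admit average regret $\varepsilon$ within $\mathrm{poly}(d,1/\varepsilon)$ rounds. The first consists of affine maps [DFF+25], and more generally of low-degree polynomials [ZAT+25]. The second is the class $\Phi_{\mathrm{prox}}$ of all proximal operators. Cai, Daskalakis, Luo, Wei and Zheng [CDL+25] showed that GD has $O(\sqrt T)$ regret against it, and named the resulting equilibria *proximal correlated equilibria* (PCE). They also highlighted the problem of characterizing the tractable classes.

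It is known which smooth deviations GD itself controls [Ahu24, SFJ26]. A more elaborate algorithm might control more.

> **Motivating Questions:** Can an efficient learner keep the proximal guarantee of GD and control further deviations, such as the linear ones? Can we efficiently compute a PCE that is also a linear correlated equilibrium?

### 1.1 Our Results

The answer to both questions is no. The relevant quantity is the *curl* of a deviation,
$$\kappa(\phi)=\max_{x\in\mathcal X}\|D\phi(x)-D\phi(x)^\top\|.$$

> **Main Result.** Add to $\Phi_{\mathrm{prox}}$ any family of smooth deviations that is closed under interpolation with the identity, and let $\kappa$ be their largest curl. For horizons $T\le 2^{d^{\Omega(1)}}$, the optimal average regret lies between
> $$\Big(\frac{\kappa}{\log T}\Big)^{O(1)}\qquad\text{and}\qquad O\Big(\kappa+\frac1{\sqrt T}\Big).$$
> The upper bound is attained by GD. The lower bound uses only one of the added deviations (Theorems 1 and 2).

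This informal statement suppresses polynomial dependence on the smoothness of the deviations and the roundness of $\mathcal X$. It has several consequences.

- **A Characterization.** At inverse polynomial accuracy, such a class is tractable if and only if its curl is negligible, and if and only if GD minimizes it.
- **Proximal and Linear Swap Regret Are Incompatible.** No efficient learner has both guarantees. One linear map acting in a single plane already creates the obstruction.
- **No Largest Tractable Class.** Tractability is not preserved under unions. Even the proximal guarantees for two different Euclidean norms cannot be combined (Corollary 1).
- **Hardness in Games.** For a fixed linear map $A$, computing an equilibrium against $A$ and the proximal operators of convex functions takes $2^{d^{\Omega(1)}}$ queries. The problem is also cryptographically hard (Theorem 3).

**Analysis overview.** The adversary reveals exponentially many points $z_1,z_2,\dots$, one per round, each with a fresh random component. A learner with small regret against the projection onto their convex hull must play close to mixtures of these points. It cannot put weight on points it has not seen, so it always lags behind $z_t$.

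We then construct a *ratchet*. This is a smooth map $F$ into the plane that sweeps positive signed area, up to a gradient term, whenever a mixture of past points moves toward $z_t$. Convex losses tie two of the learner's coordinates to $F$, and the curl of $\phi$ converts the swept area into regret. The gradient terms are all absorbed into a single proximal operator.

### 1.2 Extensions and Discussions

**One deviation is almost as hard as all of them.** Randomized learners can achieve average swap regret $O(\log\log T/\log T)$ [DDF+24, PR24]. For fixed positive curl, our lower bound matches this up to the power of $\log T$, which we do not optimize.

**Scope.** Our losses are curved, and in general they must be. With linear losses on a simplex, a learner can randomize over vertices and control all deviations efficiently [BM07]. Interpolation with the identity is automatic for convex classes containing $\Phi_{\mathrm{prox}}$, and is unnecessary for linearized regret (Remark 2). The result for games uses one particular linear map of high rank. Whether it holds for every deviation with nonzero curl remains open.

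### 1.3 Additional Related Works

The closest results are those of Ahunbay [Ahu24] and of Soleymani, Farina and Jaillet [SFJ26]. They show that GD controls deviations whose displacement is a gradient field, and that nonzero circulation causes GD to have linear regret. Our upper bound is a routine perturbation of their positive result. Their negative results concern specific first-order methods, whereas ours applies to every learner.

Dyadic adversaries appear in the swap regret lower bounds of [DDF+24, PR24], and were combined with nearly orthogonal random vectors in [DFG+24]. We use both ideas. Those lower bounds allow arbitrary deviations, while ours uses a tractable class and one additional map. Representing order comparisons by dyadic sums is standard (see, e.g., [DNP+10]). The spirals at separated frequencies in our ratchet are borrowed from Nash [Nas54].

Anagnostides et al. [ADF+26b] prove PPAD-hardness and an exponential query bound for CE in concave games. Their theorem bounds the support by $d^C$ and chooses the accuracy as a function of $C$. Theorem 3 gives cryptographic hardness rather than PPAD-hardness. However, it concerns a much weaker equilibrium notion and places no bound on the support. Like them, we use an imitation game with a damped map. The game in which the larger number wins, which underlies our instance, is a known obstacle for oracle-based methods [AAD+23].

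## 2 Preliminary

Norms are Euclidean or operator norms, logarithms are base two, and $\Pi_S$ denotes projection onto $S$. The set $\mathcal X$ is compact and convex, with $B(0,r)\subseteq\mathcal X\subseteq B(0,1)$.

**Online Learning and Regret.** Losses $\ell^t$ are convex, $1$-Lipschitz and $1$-smooth on $\mathcal X$. A *learner* chooses $x^t\in\mathcal X$ using private randomness and complete knowledge of $\ell^1,\dots,\ell^{t-1}$. Define
$$\mathrm{Reg}^T_\phi=\sum_{t=1}^T\big(\ell^t(x^t)-\ell^t(\phi(x^t))\big),\qquad 
\mathcal R_T(\Phi)=\inf_{\text{learner}}\ \sup_{\ell^1,\dots,\ell^T}\ \sup_{\phi\in\Phi}\ \mathbb E\,\mathrm{Reg}^T_\phi .$$
A lower bound on $\mathcal R_T$ also applies to adaptive adversaries, to weaker feedback, and to regret with the supremum over $\phi$ inside the expectation.

**Proximal Operators.** The class $\Phi_{\mathrm{prox}}$ consists of the maps $x\mapsto\arg\min_{x'\in\mathcal X}\{f(x')+\frac12\|x'-x\|^2\}$, for proper lower semi-continuous $f$ and any choice of minimizer.

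**Fact 1** ([GN20]; [CDL+25, Proposition 1]). *If $\psi:\mathbb R^d\to\mathbb R$ is convex and differentiable, and $\nabla\psi$ maps a compact convex set into itself, then $\nabla\psi$ is a proximal operator on that set.*

**Regular Deviations.** For $\Lambda\ge1$, a map $\phi:\mathcal X\to\mathcal X$ is *$\Lambda$-regular* if $D\phi$ is $\Lambda$-Lipschitz and $\|D\phi\|\le\Lambda$. In that case $\kappa(\phi)\le2\Lambda$. The *dampings* of $\phi$ are the maps $\phi_\alpha=(1-\alpha)\mathrm{Id}+\alpha\phi$ with $\alpha\in(0,1]$.

**Dyadic Codes.** For an integer $N\ge3$, set
$$\delta=\frac1{20N},\qquad \nu=10^{-3}N^{-2},\qquad \gamma=10^{-6}N^{-6},\qquad R=2N^2 .$$
The dyadic subintervals of $\{1,\dots,2^{N-1}\}$ are the *nodes* of a binary tree with $N$ levels. A *code* is a family of unit vectors $u_I\in\mathbb R^m$, one for each node, with $|\langle u_I,u_{I'}\rangle|\le\gamma$ for $I\ne I'$.

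Put $c_t=\sum_{I\ni t}u_I$. Split $\{\tau,\dots,2^{N-1}\}$ into its maximal nodes, of which there are at most $N$, and let $U_\tau$ be the sum of their vectors. An empty sum is zero. Then $\|c_t\|,\|U_\tau\|\le N$, and
$$|\langle u_I,c_s\rangle-\mathbf 1[s\in I]|\le N\gamma,\qquad |\langle U_\tau,c_s\rangle-\mathbf 1[s\ge\tau]|\le N^2\gamma. \tag{1}$$
We say that $w$ *represents* a distribution $p$ on the leaves if $\|w-\sum_sp_sc_s\|\le\nu$. Write $p(\ge\tau)=\sum_{s\ge\tau}p_s$.

**Lemma 1.** *For every code:*

1. *If $w$ represents $p$, then $|\langle u_I,w\rangle-p(I)|\le\delta/2$ and $|\langle U_\tau,w\rangle-p(\ge\tau)|\le1/500$.*
2. *If $\|w\|\le2R$, then at most $N^{O(1)}$ nodes satisfy $|\langle u_I,w\rangle|\ge\delta/5$.*

*Proof.* By (1), the errors in item 1 are at most $N\gamma+\nu$ and $N^2\gamma+N\nu$. For item 2, let $\theta=\delta/5$ and suppose that $n$ nodes qualify. Summing their vectors with suitable signs gives $n\theta\le2R\sqrt{n+\gamma n^2}$. Since $4R^2\gamma\le\theta^2/2$, we get $n\le8R^2/\theta^2$. ∎

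Throughout, $\sigma$ is the $C^2$ step function that equals $0$ on $(-\infty,0]$, equals $6s^5-15s^4+10s^3$ on $[0,1]$, and equals $1$ on $[1,\infty)$.

## 3 Proximal Regret: A Maximal Tractable Notion

**Theorem 1 (One Deviation Suffices).** *There is an absolute constant $C$ with the following property. Let $d\ge(\log 8T)^C$, and let $\phi$ be $\Lambda$-regular with curl $\kappa>0$. Then there is $\alpha\in(0,1]$ such that, for every learner, some fixed loss sequence and some $\pi\in\Phi_{\mathrm{prox}}$ satisfy*
$$\max\big\{\mathbb E\,\mathrm{Reg}^T_{\pi},\ \mathbb E\,\mathrm{Reg}^T_{\phi_\alpha}\big\}\ \ge\ T\Big(\frac{r\kappa}{\Lambda\log8T}\Big)^{C}.$$

**Theorem 2 (Characterization).** *Let $\mathcal D$ be a family of $\Lambda$-regular deviations that is closed under damping, and let $\kappa=\sup_{\phi\in\mathcal D}\kappa(\phi)$. For an absolute constant $C$ and all $d\ge(\log8T)^C$,*
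$$T\Big(\frac{r\kappa}{\Lambda\log8T}\Big)^{C}\ \le\ \mathcal R_T(\Phi_{\mathrm{prox}}\cup\mathcal D)\ \le\ 7\Lambda\sqrt T+\frac{\kappa T}2 .$$
*GD with step size $1/\sqrt T$ attains the upper bound, in every dimension.*

**Remark 1.** Consider a sequence of such classes with $\Lambda,1/r\le\mathrm{poly}(d)$. If $\kappa=d^{-\omega(1)}$, then GD reaches every inverse polynomial average regret in polynomially many rounds. Otherwise there is a constant $c$ such that, for infinitely many $d$, every learner needs $2^{d^{\Omega(1)}}$ rounds to reach average regret $d^{-c}$.

**Remark 2.** By convexity, $\mathrm{Reg}^T_{\phi_\alpha}\le\alpha\sum_t\langle\nabla\ell^t(x^t),x^t-\phi(x^t)\rangle$. So for linearized regret, Theorem 1 holds with $\phi$ itself in place of $\phi_\alpha$. The operator $\pi$ in our proof is $3/2$-Lipschitz, so discontinuous proximal operators play no role.

**Corollary 1.** *Let $1/r\le\mathrm{poly}(d)$. Then $\mathcal R_T(\Phi_{\mathrm{prox}}\cup\mathcal D)\ge T/\mathrm{poly}(d)$ for all $T\le2^{d^{\Omega(1)}}$ in each of the following cases:*

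1. *$\mathcal D$ is the class of linear maps from $\mathcal X$ to itself.*
2. *$\mathcal D$ is the class of proximal operators for the norm $\sqrt{x^\top Ax}$, where $A=\mathrm{diag}(2,1,\dots,1)$.*

In both cases $\mathcal D$ alone is tractable, by [DFF+25] and by the Mirror Descent guarantee of [CDL+25], respectively.

### 3.1 A Ratchet in the Plane

Let $J$ be the quarter turn of $\mathbb R^2\cong\mathbb C$, and write $y\wedge y'=\langle Jy,y'\rangle$. The next lemma says that moving from a mixture of past times toward a later time always sweeps positive area, up to a gradient.

**Lemma 2.** *For every code in $\mathbb R^m$ there are $C^2$ maps $F:\mathbb R^m\to\mathbb R^2$ and $\Theta:\mathbb R^m\to\mathbb R$ with the following properties. Write*
$$\beta_w(v)=F(w)\wedge DF(w)v-D\Theta(w)v .$$

1. *On the ball $\|w\|\le2R$, both maps and their first two derivatives have norm at most $P$. Here $R\le P=N^{O(1)}$, and $P$ does not depend on $m$.*
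2. *If $w$ represents $p$ and $p(\ge t)\le0.01$, then $\beta_w(c_t-w)\ge1/20$.*

*Proof.* **Construction.** For a node $I$ of depth $j$, let
$$\theta_j=0.6+2j\delta,\qquad A_I(w)=\sigma\Big(\frac{\langle u_I,w\rangle-\theta_j}{\delta}\Big),\qquad \chi_I=A_I-\sum_{I'\text{ child of }I}A_{I'} .$$
Note that $\theta_j+\delta\le0.7$. The *cuts* of $I$ are $\min I$, $\max I+1$, and, unless $I$ is a leaf, the first element of its right child. Let $b_I(w)=\sum_\tau\langle U_\tau,w\rangle$, where $\tau$ ranges over these cuts. Define
$$F_0=\sum_{I\text{ of even depth}}\chi_Ie^{ib_I},\qquad F_1=\frac1{\sqrt\omega}\sum_{I\text{ of odd depth}}\chi_Ie^{i\omega b_I},$$
$$F=F_0+F_1,\qquad\Theta=F_0\wedge F_1 .$$

By Lemma 1(2), only $N^{O(1)}$ terms are nonzero near any point of the ball of radius $2R$. Hence $\|DF_0\|\le P_0$ on that ball, for some $1\le P_0=N^{O(1)}$. Choose $\omega=(100P_0R)^2$. Item 1 follows from the same count.

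**At most two nodes matter.** Suppose that $w$ represents $p$. If $A_I(w)>0$, then $p(I)\ge0.59$, so all such nodes are nested. If such a node has depth $j\ge1$, its parent $I'$ satisfies
$$\langle u_{I'},w\rangle\ge\langle u_I,w\rangle-\delta>\theta_{j-1}+\delta,$$
and so $A_{I'}(w)=1$. The root also has value $1$.

Thus the nodes with $A_I(w)>0$ form a path from the root to some node $I^*$, and $A_I(w)=1$ on this path except possibly at $I^*$. It follows that the numbers $\chi_I(w)$ are nonnegative and sum to $1$, and that they vanish except at $I^*$ and its parent. For all other nodes $D\chi_I(w)=0$ as well, because $DA_I$ vanishes wherever $A_I\in\{0,1\}$.

The two remaining nodes have depths of different parity. Therefore
$$\begin{aligned}\beta_w(v)&=F_0\wedge DF_0v+F_1\wedge DF_1v+2F_1\wedge DF_0v\\&=\sum_I\chi_I^2\,Db_I\,v+2F_1\wedge DF_0v .\end{aligned}\tag{2}$$
Take $v=c_t-w$, so that $\|v\|\le R$. Since $\|F_1(w)\|\le\omega^{-1/2}$, the last term has absolute value at most $0.02$.

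**Each active phase increases.** Suppose that $\chi_I(w)>0$. Then $p(I)\ge0.59$, and each child of $I$ has mass at most $0.71$. Since $p(\ge t)\le0.01$, we have $t>\min I$.

The cuts of $I$ divide the leaves into consecutive cells. The cell containing $t$ is either a child of $I$ or the set of leaves after $I$, so it has mass at most $0.71$. Let $g(s)\in\{0,1,2,3\}$ be the number of cuts that are at most $s$. For $s\sim p$, we have $g(s)<g(t)$ with probability at least $0.28$, and $g(s)>g(t)$ with probability at most $0.01$. By Lemma 1(1),
$$Db_I\,v\ \ge\ g(t)-\mathbb E_p\,g-\tfrac6{500}\ \ge\ 0.28-0.03-0.012\ \ge\ 0.23 .$$
Finally $\sum_I\chi_I^2\ge1/2$, so (2) is at least $0.115-0.02\ge1/20$. ∎

### 3.2 Convex Losses That Turn the Ratchet

Let $N=\lceil\log8T\rceil$, and let $m=N^{O(1)}$ be sufficiently large. Independent uniform vectors in $\{\pm m^{-1/2}\}^m$ fail to form a code with probability at most $2\cdot4^Ne^{-m\gamma^2/2}$, by Hoeffding's inequality. Fix one *public* code $(u_I)$, and take $F,\Theta,P$ from Lemma 2. Draw a second, *secret* family $(u'_I)$ at random in this way, and define $c'_t$ and $U'_\tau$ from it. Put
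$$z_t=(c_t,c'_t),\qquad\mathcal C=\mathrm{conv}\{z_1,\dots,z_T\}.$$

Fix a subspace $E=\mathbb R^2\oplus\mathbb R^{2m}$ of $\mathbb R^d$. For $\xi\in\mathbb R^d$, denote its components in $E$ by $y$ and $z=(w,h)$. We regard $F$ and $\Theta$ as functions of $z$ through $w$. Let $Q$ be the ball of radius $R$ in $E$.

Let $\zeta$ be a smooth cutoff on $\mathbb R^d$ that equals $1$ for $\|\xi\|\le R+1$ and $0$ for $\|\xi\|\ge2R$, with first two derivatives $O(1)$. Set $k=1000P^4$ and $a=P^{-C_1}$, where $C_1$ is a sufficiently large absolute constant. Define
$$L_t(\xi)=\tfrac12\|\xi-z_t\|^2+\tfrac{k-1}2\|y\|^2-ka\,\zeta(\xi)\langle y,F(z)\rangle,$$
$$\Psi(\xi)=-\zeta(\xi)\Big[\tfrac12\|y-aF(z)\|^2+\tfrac12\mathrm{dist}(z,\mathcal C)^2+aF(z)\wedge y+a^2\Theta(z)\Big],$$
$$G_t(\xi)=-\langle\nabla L_t(\xi),\,Jy+\nabla\Psi(\xi)\rangle .$$
The function $L_t$ will be the loss. The quantity $G_t$ is the first-order gain from following the rotation $Jy$ together with the gradient field $\nabla\Psi$.

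**Lemma 3.** *Items 1 and 2 hold for every outcome of the secret family.*

1. *$L_t$ is convex and $2k$-smooth. On $Q$, its gradient lies in $E$ and has norm $N^{O(1)}$. The norm and Lipschitz constant of $\nabla\Psi$ are $N^{O(1)}$.*
2. *$\langle\nabla L_t(\xi),\xi-\Pi_Q\xi\rangle\ge\frac12\mathrm{dist}(\xi,Q)^2$ for all $\xi\in\mathbb R^d$.*
3. *If $\xi\in Q$ is chosen by a randomized rule that sees only $L_1,\dots,L_{t-1}$, then $\mathbb E\,G_t(\xi)\ge a^2/30$.*

*Proof.* The last term of $L_t$ has gradient and Hessian of norm $O(kaPR)\le1/2$. So $L_t$ is $\frac12$-strongly convex and $2k$-smooth. The rest of item 1 follows from Lemma 2(1), since the gradient of $\frac12\mathrm{dist}(\cdot,\mathcal C)^2$ is $1$-Lipschitz.

For item 2, let $\bar\xi=\Pi_Q\xi$. The vector $\xi-\bar\xi$ is an element of $E^\perp$ plus a nonnegative multiple of $\bar\xi$, and this multiple is zero unless $\|\bar\xi\|=R$. In that case
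$$\langle\nabla L_t(\bar\xi),\bar\xi\rangle\ge R^2-2NR-R/2\ge0 .$$
Hence $\langle\nabla L_t(\bar\xi),\xi-\bar\xi\rangle\ge0$ always, and strong convexity gives item 2.

**A pointwise bound.** Fix $\xi\in Q$. Write $e=y-aF(z)$, $\bar z=\Pi_{\mathcal C}z$ and $\Delta=\|z-\bar z\|$. The components of $-\nabla L_t(\xi)$ are
$$\dot y=-ke,\qquad\dot z=z_t-z+q,\qquad\text{where }q=ka\,DF^\top y .$$
Put $\dot F=DF\,\dot z$, and let $\beta_w$ act on the first block of $\dot z$. Differentiating $\Psi$ gives
$$G_t=y\wedge\dot y-\langle e,\dot y-a\dot F\rangle+\langle\bar z-z,\dot z\rangle-a\dot F\wedge y-aF\wedge\dot y-a^2D\Theta\,\dot z .$$
We have $(y-aF)\wedge\dot y=-k\,e\wedge e=0$ and $-a\dot F\wedge y=a\,e\wedge\dot F+a^2F\wedge\dot F$. Therefore
$$G_t=a^2\beta_w(\dot z)+k\|e\|^2+a\big(\langle e,\dot F\rangle+e\wedge\dot F\big)+\langle\bar z-z,\dot z\rangle .$$

Now $\|q\|\le kaP^2\le1$, $\|\dot F\|\le2P^2$ and $\|\beta_w\|\le2P^2$. We also have $\|q\|\le kaP(\|e\|+aP)$. Since $z_t\in\mathcal C$, we have $\langle\bar z-z,z_t-z\rangle\ge\Delta^2$. Consequently
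$$\begin{aligned}
a\big|\langle e,\dot F\rangle+e\wedge\dot F\big|&\le4aP^2\|e\|\le\tfrac k2\|e\|^2+0.008a^2,\\
\langle\bar z-z,\dot z\rangle&\ge\Delta^2-\Delta\|q\|\ge\tfrac12\Delta^2-k^2a^2P^2\|e\|^2-k^2a^4P^4,\\
a^2|\beta_w(q)|&\le2ka^3P^4 .
\end{aligned}$$
For large $C_1$ we have $k^2a^2P^2\le k/2$ and $k^2a^4P^4+2ka^3P^4\le0.002a^2$. Thus
$$G_t(\xi)\ \ge\ a^2\beta_w(c_t-w)+\tfrac12\Delta^2-\tfrac{a^2}{100}. \tag{3}$$
Since $|\beta_w(c_t-w)|\le4P^3$, we always have $G_t\ge-5P^3a^2$.

**The learner lags behind.** Call the outcome *good* if the secret family is a code and $\langle U'_t,h\rangle\le1/200$. We claim that $G_t\ge a^2/25$ on good outcomes.

If $\Delta>\nu$, the claim follows from (3), because $\nu^2/2\ge6P^3a^2$ for large $C_1$. Otherwise write $\bar z=\sum_sp_sz_s$. Then $w$ represents $p$ in the public code, and $h$ represents $p$ in the secret code. Lemma 1(1) gives $p(\ge t)\le1/200+1/500\le0.01$. Lemma 2(2) and (3) now prove the claim.

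The functions $L_1,\dots,L_{t-1}$ depend only on the secret vectors with $\min I<t$. The vector $U'_t$ is a sum of at most $N$ secret vectors with $\min I\ge t$, so it is independent of $h$. Hoeffding's inequality gives
$$\Pr[\langle U'_t,h\rangle>1/200]\le\exp\big(-m/(80000NR^2)\big).$$
Because $P$ does not depend on $m$, we can choose $m=N^{O(1)}$ so that the outcome is good with probability at least $1-10^{-3}P^{-3}$. Then $\mathbb E\,G_t\ge a^2(0.999/25-0.005)\ge a^2/30$. ∎

### 3.3 Proof of Theorem 1

In this proof, *polynomial* means at most $(\Lambda N/(r\kappa))^{O(1)}$. We choose $\rho,M,\alpha',\mu$ in this order. All choices are independent of the learner and of the secret family.

**Locating the rotation.** Let $x^*$ attain the maximum in $\kappa(\phi)$, and put $x_0=(1-\frac\kappa{4\Lambda})x^*$. Then $\mathcal X$ contains $B(x_0,\frac{r\kappa}{4\Lambda})$, and $\|D\phi(x_0)-D\phi(x_0)^\top\|\ge\kappa/2$. Write
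$$D\phi(x_0)-\mathrm{Id}=S+\lambda\Omega,$$
where $S$ is symmetric, $\Omega$ is skew-symmetric, $\|\Omega\|=1$ and $\lambda\ge\kappa/4$.

By the normal form for skew-symmetric matrices, there are $\lfloor d/2\rfloor$ mutually orthogonal $\Omega$-invariant planes. On one of them, $\Omega$ acts as $J$ in a suitable orthonormal basis. Use this plane for the coordinate $y$. For $z$, use the span of one unit vector from each of $2m$ other planes. This is possible because $d\ge4m+2$ when $C$ is large. With this choice of $E$,
$$\langle\xi',\Omega\xi\rangle=\langle y',Jy\rangle\qquad\text{for all }\xi=(y,z),\ \xi'=(y',z')\text{ in }E. \tag{4}$$

**Zooming in.** Change coordinates by $x=x_0+\rho\xi$, and let $\mathcal X'$ be the image of $\mathcal X$. For polynomially small $\rho$ we have $B(0,R+1)\subseteq\mathcal X'\subseteq B(0,2/\rho)$. Define $V(\xi)=(\phi(x)-x)/(\lambda\rho)$. By Taylor's theorem,
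$$\|V(\xi)-V(0)-S\xi/\lambda-\Omega\xi\|\le\Lambda\rho\|\xi\|^2/(2\lambda).$$
We cancel the constant and symmetric parts with a potential. Let
$$\Xi_0(\xi)=\Psi(\xi)-\langle V(0),\xi\rangle-\frac{\langle\xi,S\xi\rangle}{2\lambda},\qquad H_t=-\langle\nabla L_t,V+\nabla\Xi_0\rangle .$$
By (4) and Lemma 3(1), a polynomially small $\rho$ ensures that $H_t\ge G_t-a^2/300$ on $Q$. Fix such a $\rho$.

**Confining the learner.** On $\mathcal X'$, the fields $\nabla L_t$, $V$ and $\nabla\Xi_0$ have polynomial norms and Lipschitz constants. So $H_t$ is $B$-Lipschitz there, for a polynomial $B$. Choose a polynomial $M$ with $M\ge150B^2/a^2$ and $M\ge\sup_{\mathcal X'}\|\nabla\Xi_0\|$, and set
$$\Xi=\Xi_0-\tfrac M2\mathrm{dist}(\cdot,Q)^2 .$$
For $\xi\in\mathcal X'$ and $s=\mathrm{dist}(\xi,Q)$, Lemma 3(2) gives
$$-\langle\nabla L_t(\xi),V(\xi)+\nabla\Xi(\xi)\rangle\ \ge\ H_t(\Pi_Q\xi)-Bs+\tfrac M2s^2\ \ge\ G_t(\Pi_Q\xi)-\tfrac{a^2}{150}. \tag{5}$$

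**The two deviations.** Let $B'$ be a polynomial bound on $\|V\|$ and $\|\nabla\Xi\|$ over $\mathcal X'$, and on the Lipschitz constant of $\nabla\Xi$ over $\mathbb R^d$. Put
$$\alpha'=\min\Big\{\lambda,\ \frac1M,\ \frac1{2B'},\ \frac{a^2}{160kB'^2}\Big\},\qquad\alpha=\alpha'/\lambda .$$
In the new coordinates, $\phi_\alpha$ is the map $\xi\mapsto\xi+\alpha'V(\xi)$. Let $\pi$ be the map
$$\xi\mapsto\xi+\alpha'\nabla\Xi(\xi)=(1-\alpha'M)\,\xi+\alpha'M\big(\Pi_Q\xi+\nabla\Xi_0(\xi)/M\big).$$
For $\xi\in\mathcal X'$, this is a convex combination of $\xi$ and a point of $B(0,R+1)$, so it lies in $\mathcal X'$. In the original coordinates, $\pi$ is the gradient of $\frac12\|x\|^2+\rho^2\alpha'\Xi((x-x_0)/\rho)$. This function is convex because $\alpha'B'\le1/2$. By Fact 1, $\pi\in\Phi_{\mathrm{prox}}$.

**The regret.** Use the losses $\ell^t(x)=\mu L_t((x-x_0)/\rho)$, where $\mu$ is polynomially small and makes them $1$-Lipschitz and $1$-smooth on $\mathcal X$. Smoothness of $L_t$ gives
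$$L_t(\xi)-L_t(\xi+\alpha'v)\ge-\alpha'\langle\nabla L_t(\xi),v\rangle-k\alpha'^2\|v\|^2 .$$
Apply this at the learner's action $\xi^t$, once with $v=V(\xi^t)$ and once with $v=\nabla\Xi(\xi^t)$. The point $\Pi_Q\xi^t$ is determined by the past losses and private randomness, so Lemma 3(3) applies to it. Together with (5), this yields
$$\mathbb E\big[\mathrm{Reg}^T_{\phi_\alpha}+\mathrm{Reg}^T_\pi\big]\ \ge\ \mu\alpha'T\Big(\frac{a^2}{30}-\frac{a^2}{150}-\frac{a^2}{80}\Big)\ \ge\ \frac{\mu\alpha'a^2}{80}\,T .$$
Some outcome of the secret family attains this expectation. Fixing that outcome fixes the losses and $\pi$. Since $80/(\mu\alpha'a^2)$ is polynomial, the theorem follows. ∎

### 3.4 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* The lower bound is trivial if $\kappa=0$. Otherwise, apply Theorem 1 to a member of $\mathcal D$ with curl at least $\kappa/2$, and enlarge $C$.

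For the upper bound, run GD with $\eta=1/\sqrt T$. Its regret against $\Phi_{\mathrm{prox}}$ is at most $2/\eta+\eta T/2$ by [CDL+25, Theorem 1]. For $\phi\in\mathcal D$, let $v=\phi-\mathrm{Id}$, which is $2\Lambda$-Lipschitz. Define $h(x)=\int_0^1\langle v(sx),x\rangle\,ds$. Then $|h|\le2$, and
$$\|\nabla h(x)-v(x)\|=\Big\|\int_0^1s\,(Dv^\top-Dv)(sx)\,x\,ds\Big\|\le\kappa/2 .$$
Let $g^t=\nabla\ell^t(x^t)$. We have $\|x^{t+1}-x^t\|\le\eta$. Testing the projection inequality at $\phi(x^{t+1})\in\mathcal X$ gives
$$-\eta\langle g^t,v(x^{t+1})\rangle\le\langle x^{t+1}-x^t,v(x^{t+1})\rangle\le h(x^{t+1})-h(x^t)+\tfrac{\kappa\eta}2+\Lambda\eta^2 .$$
Divide by $\eta$, replace $v(x^{t+1})$ on the left by $v(x^t)$ at a cost of $2\Lambda\eta$, and sum over $t$. This gives $\mathrm{Reg}^T_\phi\le4/\eta+3\Lambda\eta T+\kappa T/2$. ∎

*Proof of Corollary 1.* For case 1, apply Theorem 1 to $\phi(x)=(-rx_2,rx_1,0,\dots,0)$, which has curl $2r$. For case 2, apply it to $\phi(x)=rA^{-1}Sx$, where $S$ is the orthogonal projection onto the span of $e_1+e_2$. This map has curl $r/4$. After the change of variables $x\mapsto A^{1/2}x$, each of its dampings is a symmetric positive semidefinite linear map, and so is proximal by Fact 1. Both maps are $1$-regular and send $\mathcal X$ into $B(0,r)$. ∎

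## 4 Hardness of Equilibrium Computation in Games

A lower bound against an adversary does not by itself rule out offline algorithms. We now show that the two tractable classes are also incompatible offline.

We consider two-player games in which both strategy sets are the unit ball of $\mathbb R^d$. Each utility takes values in $[0,1]$, is concave in the player's own strategy, and is $\mathrm{poly}(d)$-Lipschitz and $\mathrm{poly}(d)$-smooth. A query at a profile returns the utilities and their gradients. A distribution over profiles is an *$\varepsilon$-approximate $\Phi$-equilibrium* if neither player gains more than $\varepsilon$ in expectation by applying a map in $\Phi$ to its own strategy.

A *verifiable line* is a sequence $v_1,\dots,v_T\in\{\pm1\}^n$ with $T\le2^n$, given by $v_1$ and a procedure $\mathrm{Step}(v,t)$. This procedure rejects unless $v=v_t$. If $v=v_t$ it accepts, and also returns $v_{t+1}$ when $t<T$. The Sink-of-Verifiable-Line problem asks for $v_T$ [AKV04, BPR15]. It is hard assuming sub-exponentially secure indistinguishability obfuscation and one-way functions [BPR15].

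**Theorem 3.** *There is a constant $C$ such that, for every large $d$, there is a linear map $A$ from the unit ball to itself with the following property. Let $\Phi$ consist of $A$ and the proximal operators of convex functions. Consider a randomized algorithm that, with probability at least $2/3$, outputs a description of a $d^{-C}$-approximate $\Phi$-equilibrium from which one can sample.*

1. *The algorithm makes $2^{d^{\Omega(1)}}$ queries on some game.*
2. *If the algorithm and its sampler run in polynomial time, then Sink-of-Verifiable-Line can be solved in randomized polynomial time.*

*Both statements hold for utilities that are quadratic in the player's own strategy.*

### 4.1 A Better-Response Map

Fix a verifiable line with $n\ge2$, and put $N=n+1$. Here we need an explicit code. Let $q$ be the least power of $4$ with $q\ge N/\gamma$. Label the nodes by distinct polynomials over $\mathbb F_q$ of degree less than $N$, and let $u_I$ be the normalized indicator vector of the graph of the label of $I$. Two graphs meet in fewer than $N$ points, so this is a code in dimension $m=q^2$.

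Define
$$z_t=\Big(c_t,\ U_{t+1},\ \sum_{I\ni t}u_I\otimes v_{\min I}\Big),\qquad\Omega(w,w',Z)=(w',-w,0),$$
and let $\mathcal C=\mathrm{conv}\{z_1,\dots,z_T\}\subseteq B(0,R)$. The dimension is $2m+mn=N^{O(1)}$, and larger dimensions are handled by padding with zeros.

By (1), $\langle z_t,\Omega z_s\rangle$ is within $2N^2\gamma$ of $\mathrm{sign}(t-s)$. So if $\|z-\sum_sp_sz_s\|\le\nu$, then
$$\langle z_t,\Omega z\rangle\ge0.99-2p(\ge t). \tag{6}$$

**Lemma 4.** *There is a $C^2$ map $\Gamma:B(0,R)\to\mathcal C$ whose first two derivatives have norm $N^{O(1)}$, such that $\Gamma(z)$ and $D\Gamma(z)$ can be computed in time $N^{O(1)}$ using $\mathrm{Step}$. If $\mathrm{dist}(z,\mathcal C)\le\nu$, then $\langle\Gamma(z),\Omega z\rangle\ge-2$. If in addition the computation at $z$ does not find $v_T$, then $\langle\Gamma(z),\Omega z\rangle\ge1/5$.*

*Proof.* Let $Z$ be the third block of $z$. For nodes with $\min I\le T$, put
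$$s_{I,j}=(v_{\min I})_j\,\langle u_I\otimes e_j,Z\rangle,\qquad K_I=\prod_{I'\supseteq I}\ \prod_{j=1}^n\sigma\big(4s_{I',j}/\delta-1\big).$$
For nodes with $\min I<T$, put $W_I=K_I\,\sigma(4\langle z_{\min I+1},\Omega z\rangle-1)$. Define
$$\Gamma(z)=\frac{0.01\,z_1+\sum_IW_I\,z_{\min I+1}}{0.01+\sum_IW_I}.$$
By Lemma 1(2), only $N^{O(1)}$ of the $K_I$ are nonzero near any point. This gives the derivative bounds.

**Computation.** The nodes with $K_I>0$ form a subtree, which we explore from the root. At a node $I$, read the signs of $\langle u_I\otimes e_j,Z\rangle$ for $j=1,\dots,n$, and test the resulting string with $\mathrm{Step}(\cdot,\min I)$. If it is rejected, then $K_I=0$. If it is accepted, we have learned $v_{\min I}$ and its successor.

This information determines $z_{\min I+1}$. Indeed, every node containing $\min I+1$ starts at $\min I+1$, starts at $\min I$, or is an ancestor of $I$. Terms with $K_I=0$ have zero gradient, so we can also compute $D\Gamma(z)$.

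**Correctness.** Suppose that $\|z-\sum_sp_sz_s\|\le\nu$. The bound $-2$ follows from (6). As in Lemma 1(1), we have $|s_{I,j}-p(I)|\le\delta/2$. Hence $K_I=1$ whenever $p(I)\ge\delta$.

Walk down from the root as follows. Move to the right child if it has mass at least $\delta$. Otherwise, move to the left child if it has mass at least $\delta$. Stop when neither move is available, and let $I$ be the final node.

Then $K_I=1$, the mass after $I$ is at most $N\delta$, and either $I$ is a leaf or $p(I)<2\delta$. Thus
$$p(\ge\min I+1)\le(N+2)\delta\le0.1 .$$
If $\min I=T$, the computation finds $v_T$. Otherwise (6) gives $W_I=1$. Every node $I'$ with $W_{I'}>0$ satisfies $\langle z_{\min I'+1},\Omega z\rangle\ge1/4$. With $W=\sum_{I'}W_{I'}\ge1$, we conclude that
$$\langle\Gamma(z),\Omega z\rangle\ge\frac{W/4-0.02}{W+0.01}\ge\frac15 .\qquad∎$$

### 4.2 Proof of Theorem 3

We work on $B(0,R)$. Rescaling the strategies and utilities at the end changes the accuracy by a factor $N^{O(1)}$. Let $b=\Gamma-\mathrm{Id}$, and let $\eta=N^{-C_2}$ for a large constant $C_2$. Consider the game
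$$u_1(x,y)=-\tfrac12\|x-y-\eta b(y)\|^2,\qquad u_2(x,y)=-\tfrac12\|y-x\|^2 .$$
By Lemma 4, each query to this game can be answered in polynomial time using $\mathrm{Step}$.

**Three deviations.** Put $\alpha=\eta^2$. We use the maps
$$(1-\alpha)\mathrm{Id},\qquad(1-\alpha)\mathrm{Id}+\alpha\Pi_{\mathcal C},\qquad A=\frac{\mathrm{Id}+\alpha\Omega}{1+\alpha^2}.$$
The first two are the proximal operators of the convex functions $\frac{\alpha}{2(1-\alpha)}\|\cdot\|^2$ and $\frac{\alpha}{2(1-\alpha)}\mathrm{dist}(\cdot,\mathcal C)^2$. The third preserves the ball, because $\Omega$ is skew-symmetric and has norm $1$. It does not depend on the line.

Each of the three maps has the form $x\mapsto x+\alpha V(x)+O(\alpha^2R)$, where $V$ is $-\mathrm{Id}$, $\Pi_{\mathcal C}-\mathrm{Id}$, or $\Omega$, respectively. Each such $V$ is $1$-Lipschitz and satisfies $\langle x-y,V(x)-V(y)\rangle\le0$.

**Equilibria reveal the sink.** Let $(x,y)$ be drawn from an $\eta^4$-approximate $\Phi$-equilibrium. Expand the two players' incentive constraints, divide by $\alpha$, and add them. For each of the three fields,
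$$\mathbb E\big[-\langle x-y,V(x)-V(y)\rangle+\eta\langle b(y),V(x)\rangle\big]\le O(\eta^2R^2).$$
Taking $V=-\mathrm{Id}$ gives $\mathbb E\|x-y\|^2=O(\eta R^2)$. For the other two fields, drop the nonnegative first term, divide by $\eta$, and replace $V(x)$ by $V(y)$. This gives
$$\mathbb E\langle b(y),V(y)\rangle\le O(R^2\sqrt\eta).$$
Since $\Gamma(y)\in\mathcal C$, we have $\langle b(y),\Pi_{\mathcal C}y-y\rangle\ge\mathrm{dist}(y,\mathcal C)^2$. Also $\langle b(y),\Omega y\rangle=\langle\Gamma(y),\Omega y\rangle$. So for large $C_2$, using Markov's inequality,
$$\Pr[\mathrm{dist}(y,\mathcal C)>\nu]\le10^{-3}R^{-2},\qquad\mathbb E\langle\Gamma(y),\Omega y\rangle\le10^{-3}.$$

Let $p^*$ be the probability that $\mathrm{dist}(y,\mathcal C)\le\nu$ and the computation of $\Gamma(y)$ finds $v_T$. We always have $\langle\Gamma(y),\Omega y\rangle\ge-R^2$, so Lemma 4 gives
$$10^{-3}\ \ge\ \tfrac15(1-p^*-10^{-3})-2p^*-10^{-3}.$$
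Hence $p^*\ge1/12$. Running the algorithm, drawing one sample and evaluating $\Gamma(y)$ therefore finds $v_T$ with probability at least $1/18$. This proves item 2.

**The query bound.** Take $T=2^n$, and let $v_2,\dots,v_T$ be independent and uniform. Consider a procedure that makes $j\le2^n/100$ calls to $\mathrm{Step}$, counting its final answer as a call. A call is a *guess* if it concerns a string $v_t$ that has not yet been given or returned.

Until some guess succeeds, each guess succeeds with probability at most $1/(2^n-j)$. If no guess succeeds, only $v_1,\dots,v_{j+1}$ can be revealed. The procedure therefore finds $v_T$ with probability at most $j/(2^n-j)<1/18$.

It follows that the equilibrium algorithm makes at least $2^n/N^{O(1)}$ queries. Since we may take $n=d^{\Omega(1)}$, item 1 follows. ∎
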